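\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}\newcommand{\cT}{\mathcal T}\newcommand{\cR}{\mathcal R}
\newcommand{\Sym}{\mathfrak S}\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\proof}{\head{Proof.}}
\newcommand{\qed}{\hfill$\square$\par}

\title{Chern numbers and algebraic dimension of compact complex manifolds with vanishing second Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a compact complex manifold of any dimension $n$ with $b_2(X)=0$. Suppose that its algebraic dimension $a(X)$ exceeds $n/2$, and that some equidimensional model of the algebraic reduction has an indeterminacy locus of dimension less than $n/2$. We show that $\chi(X,B)=0$ for every holomorphic vector bundle $B$, so that all Chern numbers of $X$ vanish. If $a(X)=n-1$, the Chern numbers vanish without further assumption. The bound $n/2$ is optimal for vector bundles in every dimension, and optimal for Chern numbers up to an additive constant $2$.
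\end{abstract}

\section*{Introduction}

Let $X$ be a compact connected complex manifold of dimension $n$ with $b_2(X)=0$. We ask how large the algebraic dimension $a(X)$ can be if some Chern number of $X$, for instance $c_n(X)=\chi_{\rm top}(X)$, is non-zero.

For $n=3$, Campana, Demailly and Peternell [CDP98] stated that $a(X)>0$ implies $c_3(X)=0$. This is true if $X$ has a meromorphic map to $\PP_1$ which is not holomorphic, in particular if $a(X)=2$ ([CDP20, Thm.~2.1], [LRS18]). In general it is false: the complex structures on $S^6$ found by Claude and Alp\"oge [AC26] have $a(X)=1$. See [En26] for a proof and [Pe26] for the origin of the error. Products of these spheres have algebraic dimension $n/3$ and non-zero Euler characteristic. The bound that we obtain in arbitrary dimension is $n/2$, and we show that it cannot be lowered to $n/3$.

We count meromorphic functions along all subvarieties. For an irreducible subvariety $W\subset X$, restrict to $W$ the meromorphic functions on $X$ whose polar set does not contain $W$. Let $a_X(W)$ be the transcendence degree of the resulting field, and put
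$$a_*(X)=\min_W\big(\operatorname{codim}W+a_X(W)\big).$$
Then $a_*(X)\le a(X)$. Equality holds if $a(X)\le2$, or if the algebraic reduction is holomorphic and equidimensional (1.2). We say that an effective divisor \emph{cuts} $W$ if it meets $W$ without containing it.

\head{Theorem}
{\it Let $X$ be a compact complex manifold of dimension $n$ with $b_2(X)=0$. Assume one of the following:

(1) $a_*(X)>n/2$;

(2) $a_*(X)=\lfloor n/2\rfloor$, and every subvariety of codimension $\lfloor n/2\rfloor$ is cut by a divisor;

(3) $a(X)=n-1$.

\noindent Then all Chern numbers of $X$ vanish, in particular $\chi_{\rm top}(X)=0$. In cases (1) and (2), $\chi(X,B)=0$ for every holomorphic vector bundle $B$.}

\medskip
For $n=3$ this contains [CDP20, Thm.~2.1], see (4.3). In terms of the algebraic reduction, case (1) gives:

\head{Corollary}
{\it If $b_2(X)=0$ and $X$ has a holomorphic algebraic reduction all of whose fibres have dimension $<n/2$, then all Chern numbers of $X$ vanish.}

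\medskip
Our second result concerns the optimality of the bound.

\head{Theorem}
{\it (1) For every $n\ge2$ there is a compact complex $n$-fold $X$ with $b_2(X)=0$ and $a_*(X)=\lfloor n/2\rfloor$ which carries a vector bundle $B$ with $\chi(X,B)\ne0$.

(2) For every $n\ge11$ there is a compact complex $n$-fold $X$ with $b_2(X)=0$ and $a(X)\ge a_*(X)\ge\lceil n/2\rceil-2$ which has a non-zero Chern number.}

\medskip
We do not know whether $a_*(X)$ can always be replaced by $a(X)$ in case (1) of the first theorem. This and two other open points are stated in (5.4).

Cases (1) and (2) are proved by showing that $B\otimes M$ has no cohomology for general $M\in\Pic^0(X)$. This strategy, and the use of equidimensional models together with Serre's vanishing theorem, come from [CDP98]. What we add is an induction over all coherent sheaves, which is independent of the dimension and needs no local freeness of direct images. In case (3) we construct an action of an elliptic curve on $X$. The last section contains the examples for the second theorem. They are finite quotients of fibre bundles over a nilmanifold.

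\section{Preliminaries and the invariant $a_*(X)$}

\head{1.0 Notations}

(1) Manifolds are connected, and subvarieties are closed, reduced and irreducible. Singular (co)homology has rational coefficients unless stated otherwise. Throughout, $X$ is a compact complex manifold of dimension $n$.

(2) $\Pic^0(X)$ is the image of $\exp:H^1(X,\cO_X)\to\Pic(X)$. A property holds for \emph{general} $M\in\Pic^0(X)$ if it holds for $\exp(v)$ with $v$ outside a proper analytic subset. By semi-continuity [BaSt76], if $\cG$ is coherent and $H^i(X,\cG\otimes M)=0$ for one $M\in\Pic^0(X)$, then this holds for general $M$. If $b_2(X)=0$, then $H^2(X,\Z)$ is finite, so every line bundle has a positive power in $\Pic^0(X)$.

(3) For an effective Cartier divisor $D$ we put $\cG(*D)=\varinjlim\cG(kD)$. This functor is exact and kills coherent sheaves supported on $D$. Cohomology on compact spaces and proper direct images commute with the limit.

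\head{1.1 Lemma}
{\it Let $W\subset X$ be a subvariety. There are a line bundle $L$ on $X$ and sections $s_0,\dots,s_N$ of $L$, not all zero on $W$, with the following property. Let $W'\subset W\times\PP_N$ be the closure of the graph of $(s_0:\dots:s_N)$, and let $Y$ be its image in $\PP_N$. Then all fibres of $W'\to Y$ have dimension $\dim W-a_X(W)$.}

\proof
Put $e=a_X(W)$. Choose meromorphic functions $h_1,\dots,h_e$ on $X$ whose restrictions to $W$ are defined and algebraically independent. They give a dominant meromorphic map $W\dashrightarrow\PP_e$. Apply Hironaka's flattening theorem [Hi75] to its graph. We get a projective birational morphism $Y\to\PP_e$ such that the graph $W'$ of $W\dashrightarrow Y$ is flat over $Y$.

Embed $Y$ in $\PP_N$. The map $W\dashrightarrow Y$ is given by $N+1$ polynomials in $h_1,\dots,h_e$. These are sections of $L=\cO_X(D)$, where $D$ is a large multiple of the sum of the polar divisors of the $h_i$. Note that $D$ does not contain $W$.
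\qed

\medskip
For $W=X$ we call such a map $X\dashrightarrow Y$ an \emph{equidimensional model} of the algebraic reduction. We do not require connected fibres.

\head{1.2 Lemma}
{\it Let $\varphi:X\dashrightarrow\PP_N$ be a meromorphic map with indeterminacy locus $Z$. Assume that all fibres of its graph over $\PP_N$ have dimension $\le r$. Then
$$a_*(X)\ge\min(n-r,\operatorname{codim}Z),$$
where $\operatorname{codim}\emptyset=\infty$. In particular $\min(a(X),2)\le a_*(X)\le a(X)$.}

\proof
If $W\subset Z$, then $\operatorname{codim}W\ge\operatorname{codim}Z$. Otherwise $a_X(W)\ge\dim\varphi(W)\ge\dim W-r$. This proves the first claim. Applied to an equidimensional model, it gives $a_*(X)\ge\min(a(X),2)$. Taking $W=X$ gives $a_*(X)\le a(X)$.
\qed

\medskip
The next lemma is a dual form of [CDP98, Prop.~1.1].

\head{1.3 Lemma}
{\it Let $\cH$ be a coherent sheaf on $X$ whose support has dimension $\le d$. Let $D$ be an effective divisor which cuts every $d$-dimensional component of the support. Then $H^d(X,\cH(kD))=0$ for $k\gg0$.}

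\proof
The sheaves $\cE xt^j(\cH,K_X)$ vanish for $j<n-d$. By Serre duality, $H^d(X,\cH(kD))$ is therefore dual to $H^0(X,\cE(-kD))$, where $\cE=\cE xt^{n-d}(\cH,K_X)$. The associated subvarieties of $\cE$ are the $d$-dimensional components of the support of $\cH$. Hence the spaces $H^0(X,\cE(-kD))$ form a decreasing sequence in $H^0(X,\cE)$. A section lying in all of them vanishes near $D$ by Krull's intersection theorem. Its support is a union of components which meet $D$, so the section is zero.
\qed

\section{Criteria for the vanishing of $H^i(X,B\otimes M)$}

\head{2.0 Set-up}
We put $d=n-a_*(X)$, so that $\dim W-a_X(W)\le d$ for every subvariety $W$. We put $\delta=d-1$ if every $d$-dimensional subvariety of $X$ is cut by a divisor, and $\delta=d$ otherwise.

\head{2.1 Proposition}
{\it For every subvariety $W\subset X$ there is an effective divisor $D$ on $X$, not containing $W$, such that
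$$H^i(W,\cG(*D))=0$$
for all $i>\delta$ and all coherent sheaves $\cG$ on $W$.}

\proof
Take $L$, $s_j$, $W'$ and $Y$ from (1.1), with projections $p:W'\to W$ and $q:W'\to Y$. We view the fibres $F_y$ of $q$ as subspaces of $X$. Sending the $j$-th homogeneous coordinate to $s_j$ defines a homomorphism $q^*\cO(1)\to p^*L$. Let $J$ be its zero divisor; it lies over the common zeros of the $s_j$.

(a) We first find an effective divisor $D_1\not\supset W$ and a proper algebraic subset $Y_1\subset Y$ such that
\begin{center}
$p^*D_1+J$ cuts every component of $F_y$ of dimension $>\delta$, for all $y\notin Y_1$.
\end{center}
If the fibres have dimension $\le\delta$, take $D_1=0$ and $Y_1=\emptyset$. Otherwise they have dimension $d$, and $\delta=d-1$. Let $W^\nu$ be the normalisation of $W'$ and $W^\nu\to Y^\nu\to Y$ the Stein factorisation. A general fibre of $W^\nu\to Y^\nu$ is irreducible, and its image in $X$ is a $d$-dimensional subvariety. Choose $D_1$ cutting one such image.

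The pull-back of $D_1$ to $W^\nu$ meets that fibre in dimension $d-1$. So it has a component mapping onto $Y^\nu$, and it meets every fibre. On the other hand, the pull-back of $p^*D_1+J$ contains only the fibres over a proper algebraic subset. This gives $Y_1$.

(b) Let $P$ be a homogeneous polynomial of positive degree which vanishes on $Y_1$ but not on $Y$. Let $H$ be its divisor on $Y$, and put
$$D=D_1+\operatorname{div}P(s_0,\dots,s_N).$$
Then $p^*D=p^*D_1+(\deg P)J+q^*H$, and $p$ is an isomorphism over $W\setminus D$. The sheaves $R^jp_*p^*\cG$ for $j>0$, and the kernel and cokernel of $\cG\to p_*p^*\cG$, are thus supported on $D$. With $\cH_k=p^*(\cG(kD))$ we obtain
$$H^i(W,\cG(*D))=\varinjlim_k H^i(W',\cH_k)=\varinjlim_k H^i\big(W',\cH_k(*q^*H)\big).$$
The second equality holds because $p^*D\ge q^*H$. Since $H$ is ample, Serre's vanishing theorem and the Leray spectral sequence give
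$$H^i\big(W',\cH_k(*q^*H)\big)=H^0\big(Y,(R^iq_*\cH_k)(*H)\big).$$
It remains to see that $R^iq_*\cH_k$ is supported on $H$ for $i>\delta$ and $k\gg0$.

(c) For $i>d$ this sheaf is zero. Let $i=d>\delta$. The functor $R^dq_*$ is right exact, so the fibre of $R^dq_*\cH_k$ at $y$ is $H^d(F_y,\cH_k|F_y)$. For $y\notin H$, the divisor $D$ cuts all $d$-dimensional components of $F_y$. By (1.3) this fibre vanishes for large $k$, depending on $y$.

Over $Y\setminus H$ the fibres of $p^*D$ have dimension $<d$, so $R^dq_*\cH_k\to R^dq_*\cH_{k+1}$ is surjective there. The supports of these sheaves in $Y\setminus H$ therefore form a decreasing sequence of algebraic sets with empty intersection. Hence they are empty for $k\gg0$.
\qed

\head{2.2 Theorem}
{\it Assume $b_2(X)=0$, and let $\cG$ be a coherent sheaf on $X$. Then $H^i(X,\cG\otimes M)=0$ for all $i>\delta$ and general $M\in\Pic^0(X)$.}

\proof
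We use induction on the dimension of the support. The assertion is stable under extensions of sheaves. Since $\cG$ is annihilated by a product of the ideals of the components of its support, we may assume that $\cG$ is an $\cO_W$-module for a subvariety $W$. Its torsion is covered by the induction hypothesis, so we may also assume that $\cG$ is torsion free on $W$.

Take $D$ from (2.1). After passing to a multiple, $\cO_X(D)\in\Pic^0(X)$. We have exact sequences
$$0\to\cG\to\cG(kD)\to\mathcal Q_k\to0$$
with $\mathcal Q_k$ supported on $W\cap D$. By induction and Baire's theorem there is an $M\in\Pic^0(X)$ such that $H^i(X,\mathcal Q_k\otimes M)=0$ for all $k$ and all $i>\delta$. For these $i$, the maps
$$H^i(X,\cG\otimes M)\to H^i(X,\cG\otimes M(kD))$$
are surjective. Their source is finite-dimensional, so they are zero for $k\gg0$ by (2.1), applied to $\cG\otimes M$. Thus $H^i(X,\cG\otimes M(kD))=0$. As $M(kD)\in\Pic^0(X)$, semi-continuity gives the result.
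\qed

\head{2.3 Corollary}
{\it Assume $b_2(X)=0$, and let $B$ be a holomorphic vector bundle on $X$.

(a) For general $M\in\Pic^0(X)$ we have $H^i(X,B\otimes M)=0$ unless $n-\delta\le i\le\delta$.

(b) If $\delta<n/2$, then $\chi(X,B)=0$ and all Chern numbers of $X$ vanish.}

\proof
For (a), apply (2.2) to $B$ and to $B^*\otimes K_X$, and use Serre duality. If $\delta<n/2$, Riemann--Roch now gives $\chi(X,B)=\chi(X,B\otimes M)=0$ for every $B$.

Let $x_1,\dots,x_n$ be the Chern roots of $T_X$. The $i$-th elementary symmetric function of the classes $e^{x_j}-1$ is the Chern character of an integral combination $\beta_i$ of exterior powers of $T_X$. Its lowest term is $c_i(X)$. So for $i_1+\dots+i_k=n$,
$$\int_Xc_{i_1}\cdots c_{i_k}=\chi(X,\beta_{i_1}\otimes\dots\otimes\beta_{i_k})=0.$$
\qed

\section{The case of algebraic dimension $n-1$}

\head{3.0 Set-up}
In this section $b_2(X)=0$ and $a(X)=n-1$. Let $Y$ be a smooth projective model of the field of meromorphic functions of $X$. We choose $Y$ with a morphism to the base of an equidimensional model. Then every prime divisor of $X$ has an image of dimension $\ge n-2$ in $Y$.

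Let $\pi:\hat X\to X$ be a sequence of blow-ups with smooth centres such that $f:\hat X\to Y$ is holomorphic. The general fibre $F$ of $f$ is an elliptic curve [Ue75, \S12]. Write $K_{\hat X}=\pi^*K_X+Q$, where $Q$ is effective and its support is the exceptional locus of $\pi$.

\head{3.1 Theorem}
{\it An elliptic curve acts holomorphically on $X$ without fixed points.}

\head{3.2 Corollary}
{\it All Chern numbers of $X$ vanish.}

\proof
By Bott's theorem [Bo67], this holds on every compact complex manifold with a nowhere vanishing holomorphic vector field.
\qed

\medskip
For surfaces, (3.1) belongs to Kodaira's theory of elliptic surfaces. Manifolds with $a(X)=n-1$ are studied under a different, metric, hypothesis in [OVV26].

\head{Proof of 3.1.}
(a) We have $Q\cdot F=K_{\hat X}\cdot F=0$, so $Q$ does not dominate $Y$. Let $A$ be a general very ample divisor on $Y$. Let $\Delta$ be a hypersurface containing $A$, $f(Q)$ and the critical values of $f$. Put $Y^\circ=Y\setminus\Delta$ and $X^\circ=f^{-1}(Y^\circ)\subset X$.

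The divisor $\pi^*\pi_*f^*A\ge f^*A$ is supported over $\Delta$ and is homologous to zero. So there is a class $\gamma\in H^1(X^\circ)$ whose values on the meridians of the components of $f^{-1}(\Delta)$ are the multiplicities of this divisor.

Suppose $\gamma|F=0$. Then $\gamma$ comes from a class on $Y^\circ$ which is non-negative on all meridians of $\Delta$ and positive on those of $A$. This yields a non-zero effective $\Q$-divisor on $Y$ which is homologous to zero, a contradiction.

Hence the monodromy of $X^\circ\to Y^\circ$ fixes a non-zero vector of $H^1(F)$. In a suitable basis it acts on the period $\tau$ by integral translations. So $e^{2\pi i\tau}$ is a bounded holomorphic function on $Y^\circ$, and it is constant. It follows that $\tau$ is constant and the monodromy is trivial. Thus $X^\circ\to Y^\circ$ is a principal bundle under an elliptic curve $E$. Let $v$ be a vector field on $X^\circ$ generating the action.

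(b) Let $D\subset X\setminus X^\circ$ be a prime divisor. We show that $v$ extends across a general point $x$ of $D$. The strict transform $\hat D$ dominates a component of $\Delta$. Choose coordinates $(y_1,y')$ at $f(x)$ with $\Delta=\{y_1=0\}$, and coordinates $(x_1,x_2,y')$ at $x$ with $\hat D=\{x_1=0\}$.

For almost all $y'$, the preimage $S$ of the $y_1$-disc over $y'$ is a smooth elliptic surface, with $K_S=K_{\hat X}|S$. Let $\rho:S\to S_0$ be its relatively minimal model. Since the monodromy is trivial, the central fibre of $S_0$ is a multiple of a smooth elliptic curve $C_0$. So $S_0$ is the quotient of $E\times{\rm disc}$ by a cyclic group acting on $E$ by translations [BHPV04, Ch.~V], and $v$ extends to $S_0$.

Write $K_S=\rho^*K_{S_0}+Q'$, where $Q'$ is positive exactly on the $\rho$-exceptional curves. Both $\rho^*K_{S_0}$ and $\pi^*K_X$ have degree zero on every component of the central fibre of $S$. By Zariski's lemma [BHPV04, III.8.2], $Q'-Q|S$ is therefore $c$ times the central fibre, for some $c\in\Q$. The coefficient of the strict transform of $C_0$ shows that $c\le0$.

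The curve $\{x_1=0\}\subset S$ does not lie in $Q$, so its coefficient in $Q'$ is $\le0$. Hence it is not $\rho$-exceptional, and $v|S$ is holomorphic along it. The negative Laurent coefficients of $v$ in $x_1$ thus vanish for almost all $y'$, hence identically.

(c) By Hartogs' theorem $v$ extends to $X$. Its flow factors through $E$ by continuity. At a fixed point, the compact connected complex group $E$ would act trivially on all spaces of jets, and hence on $X$. So there is no fixed point.
\qed

\section{The Main Theorem and examples}

\head{4.1 Theorem}
{\it Let $b_2(X)=0$, and assume one of the conditions (1), (2), (3) of the Introduction. Then all Chern numbers of $X$ vanish. In cases (1) and (2), for every vector bundle $B$ and general $M\in\Pic^0(X)$, all groups $H^i(X,B\otimes M)$ vanish, and $\chi(X,B)=0$.}

\proof
In case (1) we have $\delta\le d<n/2$. In case (2) we have $\delta=\lceil n/2\rceil-1<n/2$. So (2.3) applies. Case (3) is (3.2).
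\qed

\medskip
Together with (1.2), this gives:

\head{4.2 Corollary}
{\it Let $b_2(X)=0$ and $a(X)>n/2$. Assume that $X$ has a holomorphic algebraic reduction with all fibres of dimension $<n/2$, or an equidimensional model whose indeterminacy locus has dimension $<n/2$. Then $\chi(X,B)=0$ for all vector bundles $B$, and all Chern numbers of $X$ vanish.}

\head{4.3 Remark}
Let $n=3$, and let $g:X\dashrightarrow\PP_1$ be meromorphic and not holomorphic. Then (1) or (2) holds. Indeed $a_*(X)\ge1$, so it suffices to see that every surface $W\subset X$ is cut by a divisor.

Suppose that $W$ is not cut. Then it lies in one member of the pencil and misses all the others, hence the base locus. It also misses the other components of its own member. So $W$ is a whole fibre of the Stein factorisation $\hat X\to C$ of a resolution of $g$. But the preimage in $\hat X$ of a base point maps onto $C$, a contradiction.

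\head{4.4 Example}
Case (3) does not follow from the other two. Let $Y$ be a small resolution of a quintic threefold with a single node. Then $b_1(Y)=0$, $b_2(Y)=1$, and the exceptional curve $C$ is homologous to zero. Remove the zero section from $\cO_Y(1)$ and divide by multiplication by $2$. The quotient $X$ is a fourfold with $b_2(X)=0$ and $a(X)=3$. The preimage of $C$ is a surface which no divisor cuts, so $a_*(X)=2$.

\head{4.5 Example}
For every finite set $\Sigma\subset\C\setminus\{\pm2\}$ we construct a threefold $f:R\to\PP_1$, fibred in tori, with double fibres over $\Sigma$. The recipe is that of [AC26] and [En26]: one degeneration in the manner of Mumford [Mu72], and logarithmic transformations. We use monomial periods, which keeps all verifications short.

(a) \emph{The smooth fibres.} Put $c=e^{-2\pi}$. On $(\C^*)^3$, with coordinates $(z_1,z_2,y)$, consider the automorphisms
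$$g_1=(cz_1,\,yz_2,\,y),\qquad g_2=(y^{-1}z_1,\,cz_2,\,y),\qquad w=(z_1,\,z_2^{-1},\,y^{-1}).$$
Then $\Gamma=\langle g_1,g_2\rangle\simeq\Z^2$, $wg_1w=g_1$ and $wg_2w=g_2^{-1}$. Write $z_j=e^{2\pi i\zeta_j}$ and $y=e^{2\pi i\tau}$. The fibre of $(\C^*)^3/\Gamma$ over $y$ is the quotient of $\C^2$ by
$$e_1=(1,0),\quad e_2=(0,1),\quad f_1=(i,\tau),\quad f_2=(-\tau,i).$$
These vectors span a lattice, since $\det(\operatorname{Im}f_1,\operatorname{Im}f_2)=1+(\operatorname{Im}\tau)^2$. Dividing by $w$, we get a smooth family of tori over $\C\setminus\{\pm2\}$, with coordinate $y+y^{-1}$.

(b) \emph{The fibre over $\infty$.} Triangulate $\R^2$ by the lines on which $n_1$, $n_2$ or $n_1-n_2$ is an integer. Let $\cT\supset(\C^*)^3$ be the smooth toric variety whose fan is the cone over this triangulation, placed in $\R^2\times\{1\}$. The function $y$ vanishes simply on all boundary divisors of $\cT$. The group $\Gamma$ acts on $\cT$ and permutes these divisors simply transitively.

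On the set $0<|y|\le\frac12$ consider
$$\mu=(\log|z_1|,\log|z_2|)/\log|y|.$$
Each triangle gives a chart $\C^3$ with $y=x_0x_1x_2$, and the barycentric coordinates of $\mu$ are $\log|x_k|/\log|y|$. Hence a subset of $\{0<|y|\le\frac12\}$ is relatively compact in $\cT$ if and only if $\mu$ is bounded on it. Now $g_1^ag_2^b$ translates $\mu$ by $(-b,a)+\kappa\,(a,b)$, where $\kappa=\log c/\log|y|$ is bounded. This vector has length at least $|(a,b)|$.

Since $(\C^*)^3$ is dense in $\cT$, it follows that $\Gamma$ acts properly, hence freely, on $\{|y|<\frac12\}$, and that the quotient is proper over the disc. We glue this quotient in at $\infty$. The new fibre $F_\infty$ is reduced and irreducible.

(c) \emph{The multiple fibres.} Let $p\in\Sigma\cup\{\pm2\}$. Choose $\tau_p$ with $2\cos2\pi\tau_p=p$, taking $\tau_2=0$ and $\tau_{-2}=\frac12$. Let $A$ be the smooth family of tori with $\tau=\tau_p+u^2$ over a small $u$-disc. Define $m$, $\epsilon$ and a primitive period $\lambda(u)$ by
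$$\begin{array}{llll}
p\in\Sigma:&m=2,&\epsilon={\rm id},&\lambda=f_1;\\
p=2:&m=4,&\epsilon={\rm diag}(1,-1),&\lambda=f_1;\\
p=-2:&m=4,&\epsilon={\rm diag}(1,-1),&\lambda=2f_1-e_2.
\end{array}$$
With $\xi=e^{2\pi i/m}$ we have $\lambda(\xi u)=\epsilon\lambda(u)$. Consider the following automorphisms of $A$, both of order $m$:
$$h_0(\zeta,u)=(\epsilon\zeta,\xi u),\qquad h(\zeta,u)=\big(\epsilon\zeta+\tfrac1m\lambda(\xi u),\,\xi u\big).$$
The group $\langle h\rangle$ acts freely, because $h^{m/2}(\zeta,u)=(\zeta+\lambda/2,-u)$. Over $u\ne0$, the quotient $A/\langle h_0\rangle$ is the family of (a), and the map
$$\Phi(\zeta,u)=\Big(\zeta-\frac{\log u}{2\pi i}\,\lambda(u),\,u\Big)$$
is well defined and satisfies $\Phi h=h_0\Phi$. We use $\Phi$ to glue in $A/\langle h\rangle$, whose central fibre has multiplicity $m$. This completes the compact manifold $R$.

\head{4.6 Proposition}
{\it (1) $b_1(R)=b_2(R)=0$.

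(2) $\C^*$ acts on $R$, preserving the fibres of $f$. The fixed locus is a smooth rational curve with normal bundle $\cO(-1)\oplus\cO(-1)$ and weights $1,-1$. In particular $c_3(R)=2$.}

\proof
Let $F$ be a smooth fibre.

(a) \emph{$F$ is homologous to zero.} The homomorphism $g_1\mapsto1$, $g_2\mapsto0$, $w\mapsto0$ defines a class in $H^1$ of the complement of the multiple fibres. By the formula for $\Phi$, its value on the meridian of each multiple fibre is $-1$ or $-2$. So a positive combination of the reduced multiple fibres is homologous to zero. Each of them has class $[F]/m$.

(b) \emph{Monodromy.} The monodromy group on $H_1(F)$ is generated by
$$w={\rm diag}(1,-1,1,-1)\quad\hbox{in the basis }e_1,e_2,f_1,f_2$$
and by the map $U$ which fixes $e_1,e_2$ and sends $f_1\mapsto f_1+e_2$, $f_2\mapsto f_2-e_1$. Its invariants and coinvariants both have dimension $1$. The local monodromies at $2,-2,\infty$ have fixed spaces of dimension $2$, and those at $\Sigma$ are trivial. The invariants in $H_2(F)$ are spanned by $e_1\wedge f_1-e_2\wedge f_2$, whose square is non-zero. By Poincar\'e duality, every non-zero invariant class in $H^2(F)$ has non-zero square.

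(c) \emph{Let $R_p$ be the preimage of a small disc around $p\in\PP_1$. Then $H^1(R_p)$ is the space of local invariants in $H^1(F)$, and $H^2(R_p)\to H^2(F)$ is injective.} For $R_p=A/\langle h\rangle$ this is clear. For $p=\infty$, put $R_p^*=R_p\setminus F_\infty$. As $F_\infty$ is irreducible, we have an exact sequence
$$0\to H^1(R_p)\to H^1(R_p^*)\to\Q\to H^2(R_p)\to H^2(R_p^*),$$
in which the class of $dy/2\pi iy$ maps to a generator of $\Q$. The Wang sequence gives the claim on $H^1$. Moreover $H_2(R_p^*)\to H_2(R_p)$ is surjective. The space $H_2(R_p^*)$ is spanned by $H_2(F)$ and the two tori swept out by $e_1$ and $e_2$ over a circle. These tori bound in $R_p$, because $(\C^*)^2\times\C\subset\cT$. So $H_2(F)\to H_2(R_p)$ is surjective.

(d) Consider the Leray spectral sequence of $f$. By (b) and (c), $E_2^{0,1}$ and $E_2^{2,1}$ have dimension $1$, and
$$\chi(\PP_1,R^1f_*\Q)=2\cdot4-(2+2+2)=2.$$
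Hence $E_2^{1,1}=0$. By (a), $d_2:E_2^{0,1}\to E_2^{2,0}$ is surjective, hence bijective. Thus $b_1(R)=0$, and $H^2(R)$ injects into $E_2^{0,2}$, hence into $H^2(F)$ by (c). Every class on $R$ has square zero on $F$ by (a). So $b_2(R)=0$ by (b).

(e) Multiplication of $z_1$ by scalars commutes with $g_1,g_2,w,h$ and $\Phi$, so it acts on $R$. Its vector field vanishes only on $F_\infty$. On $\cT$, the zeros are the curves belonging to the edges parallel to $(1,0)$. These curves are disjoint, and $\Gamma$ permutes them simply transitively. The edge with vertices $v_0=(0,0,1)$ and $v_1=(1,0,1)$ has opposite vertices $(1,1,1)$ and $(0,-1,1)$, whose sum is $v_0+v_1$. This gives the normal bundle. The one-parameter subgroup is $v_1-v_0$, which gives the weights.
\qed

\section{On the optimality of the bound $n/2$}

By (1.2) and (4.1), the following statement implies the second theorem of the Introduction.

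\head{5.1 Theorem}
{\it There are compact complex $n$-folds $X$ with $b_2(X)=0$, and equidimensional holomorphic maps of $X$ onto projective varieties $Y$, of the following kinds:

(1) for every $n\ge2$, with $\dim Y=\lfloor n/2\rfloor$ and $\chi(X,B)\ne0$ for some vector bundle $B$;

(2) for every $n\ge11$, with $\dim Y=\lceil n/2\rceil-2$ and a non-zero Chern number.}

\medskip
We need two lemmas. The first provides a manifold with many meromorphic functions, and a finite group which has no invariants in its second cohomology. The second is used to make the action of this group free. We fix $\ell\ge1$ and put $\Pi=\Sym_\ell\times\langle j\rangle$, where $\Sym_\ell$ is the symmetric group and $j$ has order $4$. Let $E=\C/\Z[i]$.

\head{5.2 Lemma}
{\it There is a compact complex manifold $G$ of dimension $2\ell$ with topologically trivial tangent bundle, a holomorphic action of $\Pi$, and an equivariant holomorphic submersion $G\to E^\ell$, such that:

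(1) $\langle j\rangle$ acts freely;

(2) $H^2(G)^\Pi=0$;

(3) for $\ell\ge2$, $H^1(G)^j$ is the standard $(\ell-1)$-dimensional representation of $\Sym_\ell$;

(4) there is a line bundle $N$, linearised for $\Pi_0=\Sym_\ell\times\langle j^2\rangle$, whose class $t=c_1(N)\in H^2(G)$ satisfies $j^*t=-t$ and $t^{2\ell}\ne0$.}

\proof
For $\ell=1$, $G$ will be a Kodaira surface. For $z\in\C^\ell$ put $z_0=z_1+\dots+z_\ell$, and write $z_k=x_k+iy_k$ and $\omega_k=dx_k\wedge dy_k$ for $0\le k\le\ell$. Make $\C^\ell\times\C^\ell$ a real nilpotent Lie group by
$$(z,\mu)(z',\mu')=(z+z',\,\mu+\mu'+\beta(z,z')),\qquad
\beta_k(z,z')=\operatorname{Im}(\bar z_kz'_k)+i\operatorname{Im}(\bar z_0z'_0).$$
Let $G$ be its left quotient by the lattice $\Z[i]^\ell\times\Z[i]^\ell$. For $1\le k\le\ell$, the forms $dz_k$ and
$$\eta_k=d\mu_k-\beta_k(z,dz)=\alpha_k+i\alpha'_k$$
are left invariant, and
$$d\alpha_k=-2\omega_k,\qquad d\alpha'_k=-2\omega_0.$$
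We declare $dz_k,\eta_k$ to be a basis of the $(1,0)$-forms. As $d\eta_k$ has type $(1,1)$, this structure is integrable.

Let $\Sym_\ell$ permute the indices, and let $j(z,\mu)=(-z,\mu+(\frac14,\dots,\frac14))$. These maps are holomorphic. The involution $j^2$ is translation by a central element outside the lattice, which proves (1).

By Nomizu's theorem [No54], the left invariant forms compute $H^*(G,\R)$. Put $\alpha_0=\sum\alpha_k$ and $\alpha_0'=\sum\alpha_k'$, all sums running over $1\le k\le\ell$. The $\Pi$-invariant $2$-forms among the left invariant ones are spanned by
$$\textstyle\sum\omega_k,\qquad\omega_0,\qquad\sum\alpha_k\wedge\alpha'_k,\qquad\alpha_0\wedge\alpha'_0.$$
The first two are exact. In the differential of $a\sum\alpha_k\wedge\alpha'_k+b\,\alpha_0\wedge\alpha'_0$, the coefficient of $\alpha'_k$ is $-2\big(a\omega_k+b(\omega_1+\dots+\omega_\ell)\big)$. So such a form is closed only if it is zero. This proves (2).

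For $\ell\ge2$ the forms $\omega_0,\dots,\omega_\ell$ are linearly independent. The closed $j$-invariant $1$-forms are then the $\sum a_k\alpha'_k$ with $\sum a_k=0$, which proves (3).

Finally consider the real $(1,1)$-form
$$\nu=\operatorname{Re}\sum\eta_k\wedge d\bar z_k
=\sum\alpha_k\wedge dx_k+\alpha'_1\wedge dy_0+\sum(\alpha'_k-\alpha'_1)\wedge dy_k.$$
Each term on the right is closed and has rational periods. Indeed, $\alpha_k\wedge dx_k$ and $\alpha_1'\wedge dy_0$ come from three-dimensional Heisenberg manifolds, and the other terms are products of closed integral $1$-forms. The form $\nu$ is non-degenerate and $\Pi_0$-invariant, and $j^*\nu=-\nu$. By the exponential sequence, a positive multiple of $[\nu]$ is the class of a holomorphic line bundle $N_0$. Take $N=\bigotimes_{\sigma\in\Pi_0}\sigma^*N_0$.
\qed

\head{5.3 Lemma}
{\it There is a compact threefold $Z$, and for $\ell\ge2$ also a compact surface $Z$, with a free action of $\Sym_\ell$ and an equivariant map onto a curve $C$, such that:

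(1) $H^2(G\times Z)^\Pi=0$, where $j$ acts trivially on $Z$;

(2) $\chi(Z,B')\ne0$ for some vector bundle $B'$. In the threefold case, $Z/\Sym_\ell$ is one of the manifolds $R$ of (4.5).}

\proof
Let $\PP_1\to\PP_1$ be a map of degree $\ell$ with simple branching over a set $\Sigma\subset\C\setminus\{\pm2\}$. Its Galois closure $C\to\PP_1$ has group $\Sym_\ell$, and $C/\Sym_{\ell-1}\simeq\PP_1$.

Take $R$ with double fibres over $\Sigma$, and let $Z$ be the normalisation of $R\times_{\PP_1}C$. Then $Z\to R$ is an \'etale Galois cover with group $\Sym_\ell$. The manifold $Z/\Sym_{\ell-1}$ is fibred over $\PP_1$. Its fibre is homologous to zero, and near its special fibres it is a copy of some $R_p$ or $A$. Its monodromy group contains $U$ and a conjugate of $w$, so the invariants in $H^1(F)$ have dimension $1$. As in step (d) of (4.6), we get $b_1(Z/\Sym_{\ell-1})=0$.

For the surface, perform the transformations (4.5)(c) on $E\times\PP_1$ at the points of $\Sigma\neq\emptyset$, with $\lambda=1$. Call the result $S$, and let $Z$ be the normalisation of $S\times_{\PP_1}C$. By the argument of step (a) of (4.6), the fibres of $S$, and hence of $Z/\Sym_{\ell-1}$, are homologous to zero. So both surfaces have $b_1=1$. Since $\chi_{\rm top}(S)=0$, we get $b_2(S)=0$.

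In both cases $H^2(Z)^{\Sym_\ell}=0$ and $H^1(Z)^{\Sym_{\ell-1}}=H^1(Z)^{\Sym_\ell}$. For $\ell\ge2$ the second equality says that the standard representation does not occur in $H^1(Z)$. For $\ell=1$ we have $H^1(Z)=0$. Now (1) follows from (5.2) and the K\"unneth formula.

For the threefold, $\chi(Z,T_Z)=c_3(Z)/2=\ell!$. On a compact complex surface every coherent sheaf has a finite locally free resolution [Sch82]. Applied to the structure sheaf of a point, this yields $B'$.
\qed

\head{Proof of 5.1(1).}
The group $\Pi$ acts freely on $G\times Z$. The quotient $X$ has $b_2(X)=0$ and maps equidimensionally onto $Y=(E^\ell\times C)/\Pi$, which has dimension $\ell+1$. Let $B$ be the direct image of $N\boxtimes B'$. Then
$$\chi(X,B)=\chi(Z,B')\int_G\frac{t^{2\ell}}{(2\ell)!}\ne0.$$
Here $n=2\ell+3$ with $\ell\ge1$, or $n=2\ell+2$ with $\ell\ge2$. This covers all $n\ge5$.

For $n=3$ take $R$ and its tangent bundle. For $n=2$ take the Hopf surface $S=(\C^2\setminus0)/\langle2\rangle$ over $\PP_1$, with a bundle $B'$ found as in (5.3). For $n=4$ divide $S\times S$ by $(x,x')\mapsto(-x',x)$. This automorphism generates a freely acting group of order $4$, and it acts by $-1$ on $H^2(S\times S)=\Q$. Take for $B$ the direct image of $B'\boxtimes B'$.
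\qed

\head{Proof of 5.1(2).}
Let $n=2\ell+9$ with $\ell\ge1$, and let $Z$ be the threefold of (5.3). Let $\cR\to G$ be the bundle with fibre $R$ associated with $N$ and the $\C^*$-action of (4.6). The group $\Pi_0$ acts on $\cR$. Put
$$V=\cR\times_Gj^*\cR=\{(g,r,r'):g\in G,\ r\in\cR_g,\ r'\in\cR_{jg}\}.$$
The diagonal action of $\Pi_0$ extends to $\Pi$ by $j(g,r,r')=(jg,r',j^2r)$. Then $\Pi$ acts freely on $V\times Z$, and we put $X=(V\times Z)/\Pi$.

The fibre $R\times R$ of $V\to G$ has $b_1=b_2=0$. So $H^i(V)=H^i(G)$ for $i\le2$, and $b_2(X)=0$ by (5.3). Since $\C^*$ preserves the fibres of $R\to\PP_1$, the manifold $X$ maps equidimensionally onto
$$Y=(E^\ell\times\PP_1\times\PP_1\times C)/\Pi,\qquad\dim Y=\ell+3=\lceil n/2\rceil-2.$$

Let $P_k$ denote the sum of the $k$-th powers of the Chern roots. Let $h$ be the class of a point on the fixed curve of $R$, and let $\theta$ be the equivariant parameter. By (4.6), the equivariant Chern roots along this curve are $2h$, $\theta-h$ and $-\theta-h$. For odd $k\ge3$, the localisation formula [AB84] shows that the equivariant integral of $P_k$ over $R$ is
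$$\int_{\PP_1}\frac{(2h)^k+(\theta-h)^k+(-\theta-h)^k}{(\theta-h)(-\theta-h)}=2k\,\theta^{k-3}.$$
Hence $P_k$ of the vertical tangent bundle has fibre integral $2k\,t^{k-3}$, both for $\cR\to G$ and for $j^*\cR\to G$. On $Z$ we have $\int_ZP_3=6\,\ell!$.

As $T_G$ is topologically trivial, $P_k(V\times Z)$ is the sum of three terms, coming from $\cR$, $j^*\cR$ and $Z$. Expand $P_3^2P_{2\ell+3}$ and integrate along the fibres over $G$. A term survives only if each of $\cR$, $j^*\cR$ and $Z$ receives exactly one factor, and $Z$ receives $P_3$. There are four such terms, and they are equal. Therefore
$$\int_{V\times Z}P_3^2P_{2\ell+3}=4\cdot2(2\ell+3)\cdot6\cdot6\,\ell!\int_Gt^{2\ell}\ne0,$$
and $X$ has a non-zero Chern number.

This settles odd $n\ge11$. For even $n\ge14$ take $X\times R$, on which $P_3^3P_{2\ell+3}$ is non-zero. For $n=12$ take $R^4$.
\qed

\head{5.4 Remark}
The following points are not settled here.

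(1) We do not know whether $b_2(X)=0$ and $a(X)>n/2$ alone force the Chern numbers to vanish. By (4.1), a counterexample would have $n\ge5$, $a(X)\le n-2$ and $a_*(X)<a(X)$.

(2) For Chern numbers, as opposed to arbitrary vector bundles, (4.1) and (5.1) leave one value of $a_*(X)$ undecided for odd $n\ge11$, and two values for even $n\ge12$.

(3) The examples built from $G$ have Euler characteristic zero. For $c_n$ alone, our best examples are the powers of $R$, with $a_*=n/3$. So the optimal bound for $c_n$ lies between $n/3$ and $n/2$.

\end{document}
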